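\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sat}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{A short construction of the mod $p$ derived Satake homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ronchetti extended the mod $p^a$ Satake homomorphism to degree $1$ of the derived spherical Hecke algebra, transitively with respect to Levi subgroups. We give a short proof of his theorem, valid for any commutative coefficient ring and any residue field with at least four elements. The homomorphism is obtained by composing an extension class with the inclusion of $M/\mathrm M(\OO)$ in $G/\mathrm G(\OO)$ and with the Iwasawa projection in the other direction.
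\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathrm G$ be a split connected reductive group over the ring of integers $\OO$ of a nonarchimedean local field $F$, whose residue field $k$ has characteristic $p$. Put $G=\mathrm G(F)$ and $K=\mathrm G(\OO)$, and let $\mathrm P=\mathrm M\ltimes\mathrm V$ be a standard parabolic subgroup. Once the modulus character is removed from it, the classical Satake transform makes sense over any commutative ring $S$.

\begin{thm*}[Herzig \cite{Her1,Her2}, Henniart--Vign\'eras \cite{HV}]
The formula
\begin{equation}\label{classical}
\varphi\longmapsto\Big(m\mapsto\sum_{v\in\mathrm V(F)/\mathrm V(\OO)}\varphi(mv)\Big)
\end{equation}
defines a homomorphism from the spherical Hecke algebra of $\mathrm G$ over $S$ to that of $\mathrm M$.
\end{thm*}

The spherical Hecke algebra is the degree $0$ part of Venkatesh's derived Hecke algebra $\HH_G$ \cite{Ven}, which consists of equivariant cohomology classes on $G/K\times G/K$ under convolution (definition \ref{dha}). The main theorem of Ronchetti's paper \cite{Ron} extends \eqref{classical} to degree $1$ when $S=\Z/p^a$, $F$ is $p$-adic and $|k|\ge5$.

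His proof constructs the map twice. The first construction, in the cohomology of topological groupoids, gives transitivity. The second gives multiplicativity: it uses an auxiliary Hecke algebra of $\mathrm P(F)$, with noncompact stabilizers, and a derived universal principal series which has to be shown to be a bimodule. The two maps are then compared by computation.

A different approach has been developed since. Heyer \cite{Hey} constructed a left adjoint of derived parabolic induction, and from it a Satake map into the endomorphisms of a complex. Kozio{\l} and P\'epin \cite{KP} split this complex and recovered Ronchetti's map for the torus. They work over a field, with $F/\Q_p$ unramified and $p>h+1$, where $h$ is the Coxeter number, and with further conditions for other Levi subgroups.

In this paper we define the map once, by a formula. The Iwasawa decomposition gives a projection $\pi$ from $G/K$ to $\mathrm M(F)/\mathrm M(\OO)$, and $\pi$ has an $\mathrm M(F)$-equivariant section $\iota$. Regarding an element of $\HH_G$ as a class $\xi\in\Ext^*_G(S[G/K],S[G/K])$, we set
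\[ \Sat^G_M(\xi)=\pi\circ\xi\circ\iota . \]
Transitivity holds because projections compose, and so do sections. Multiplicativity follows from $\pi\circ\xi=\Sat^G_M(\xi)\circ\pi$. The two sides of this equation visibly agree after composition with $\iota$, and a commutator identity shows that in degree at most $1$ this composition loses nothing. Groupoids, the auxiliary algebra, the bimodule and the derived left adjoint are not needed.

\subsection{Statement of results}

Our main result contains theorem 1 of \cite{Ron}. We write $\HH_G^{\le1}=\HH_G^0\oplus\HH_G^1$, regarded as the quotient algebra $\HH_G/\HH_G^{\ge2}$.

\begin{thm}\label{main}
Let $S$ be a commutative ring and assume that $|k|\ge4$. For each standard Levi subgroup $\mathrm M$ there is a homomorphism of graded algebras
\[ \Sat^G_M:\HH_G^{\le1}\lra\HH_M^{\le1} \]
which is given by \eqref{classical} in degree $0$. For standard Levi subgroups $\mathrm M_1\supset\mathrm M_2$ these maps satisfy
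\[ \Sat^G_{M_2}=\Sat^{M_1}_{M_2}\circ\Sat^G_{M_1}. \]
More precisely, $\Sat^G_M$ is defined, linear and transitive in all degrees, and
\[ \Sat^G_M(f*f')=\Sat^G_M(f)*\Sat^G_M(f') \]
holds in $\HH_M$ for every $f\in\HH_G$ and every $f'\in\HH_G^0\oplus\HH_G^1$.
\end{thm}

Our map is the same as Ronchetti's: proposition \ref{explicit} recovers his explicit formula. With little extra work the argument gives the following supplement, on which theorem \ref{main} does not depend.

\begin{thm}\label{higher}
The map $\Sat^G_M:\HH_G\to\HH_M$ is an algebra homomorphism in all degrees if either
\begin{itemize}
\item[(a)] $p$ is invertible in $S$, or
\item[(b)] $\mathrm M$ is the maximal torus, $S=\Z/p^a$, $F/\Q_p$ is finite with ramification index $e$, and $p>eh+1$.
\end{itemize}
\end{thm}

Part (a) is corollary 3 of \cite{Ron}. For $e=1$ the bound in (b) is that of \cite{KP}. The numerical hypotheses in theorem 2 of \cite{Ron} are different, and we compare them at the end of section \ref{sechigher}. We do not study the image of $\Sat^G_M$.

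Some hypothesis on $k$ is needed for this map to be multiplicative.

\begin{exmp}
Let $G=\mathrm{PGL}_2(\Q_2)$ and $S=\Z/2$, so that $G/K$ is the vertex set of a trivalent tree. Let $f\in\HH^0_G$ be its adjacency function. Let $f'\in\HH_G^1$ be supported on the diagonal, with $f'(x,x)$ the sign of the action of the stabilizer of $x$ on the three neighbours of $x$. This sign is trivial on the diagonal torus $\mathrm T(\Z_2)$ when $x$ lies in the standard apartment. It is nontrivial on $\mathrm T(\Z_2)$ when $x$ is the one neighbour of the base vertex outside that apartment. Proposition \ref{explicit} therefore gives $\Sat^G_T(f')=0$ and $\Sat^G_T(f*f')\ne0$.
\end{exmp}

\subsection{Outline of the paper}

Section \ref{secnotation} fixes notation and recalls the definition of $\HH_G$.

Section \ref{secext} identifies convolution with composition of extension classes.

In section \ref{secsatake} we define the Satake map, compute it, and prove transitivity.

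Section \ref{secmult} proves multiplicativity and completes the proof of theorem \ref{main}.

Section \ref{sechigher} proves theorem \ref{higher}.

\subsection{Acknowledgments}

Several ideas are borrowed. The commutator argument in lemma \ref{inj} is Ronchetti's, and so is the observation that higher degrees are governed by a restriction map. Equation \eqref{intertwine} is the counterpart for extension classes of the relation which he obtains from the spherical vector, following \cite[section 4]{HKP}.

The comparison of convolution with the Yoneda product is due to Venkatesh \cite{Ven} when $p$ is invertible; for the product formula without that assumption see Ollivier--Schneider \cite{OS} and Kozio{\l}--Ollivier--Stockton \cite[proposition 2.10]{KOS}. The latter authors also compose extension classes with an inclusion and a projection, in order to change the level. The weight estimate in section \ref{sechigher} follows Quillen's method for finite groups \cite[section 11]{Qui}. We prove all of these statements in the form in which we use them.

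\section{Notation}\label{secnotation}

Let $q=|k|$. Fix a split maximal torus $\mathrm T$ and a Borel subgroup $\mathrm B=\mathrm T\ltimes\mathrm U$ of $\mathrm G$ over $\OO$. A standard parabolic $\mathrm P=\mathrm M\ltimes\mathrm V$ has $\mathrm P\supset\mathrm B$ and $\mathrm M\supset\mathrm T$, and we equip $\mathrm M$ with the Borel subgroup $\mathrm B\cap\mathrm M$. For any of these groups $\mathrm H$ we write $H=\mathrm H(F)$ and $H_\OO=\mathrm H(\OO)=H\cap K$.

We use three standard facts; see \cite[3.3.2, 3.3.3]{Tits} and \cite[theorem 5.1.16]{Con}.
\begin{itemize}
\item The Iwasawa decomposition: $G=PK$, and $P\cap K=P_\OO=M_\OO\ltimes V_\OO$.
\item The Cartan decomposition: $M=M_\OO TM_\OO$.
\item The group $V_\OO$ is generated by the root elements $u_\alpha(b)$, with $b\in\OO$ and $\alpha$ a root of $\mathrm T$ in $\mathrm V$. They satisfy $t\,u_\alpha(b)\,t^{-1}=u_\alpha(\alpha(t)b)$ for $t\in T$.
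\end{itemize}

The ring $S$ is commutative, discrete, and carries the trivial action of every group. Stabilizers are denoted by subscripts, so that $G_{x,y}=G_x\cap G_y$. A sum over $y\in C\backslash X$ runs over representatives of the $C$-orbits in $X$.

\begin{defn}[Derived Hecke algebra]\label{dha}
Let $X=G/K$. An element of $\HH^i_G$ is a family of classes $f(x,y)\in H^i(G_{x,y},S)$, for $x,y\in X$, which is supported on finitely many $G$-orbits, and such that conjugation by $g\in G$ carries $f(x,y)$ to $f(gx,gy)$. The product on $\HH_G=\bigoplus_i\HH_G^i$ is
\begin{equation}\label{conv}
(f*f')(x,z)=\sum_{y\in G_{x,z}\backslash X}\cores^{G_{x,z}}_{G_{x,y,z}}\big(\res f(x,y)\cup\res f'(y,z)\big),
\end{equation}
both restrictions being to $G_{x,y,z}$.
\end{defn}

This is the algebra studied in \cite{Ron}. In degree $0$ it is the spherical Hecke algebra, through $\varphi(g)=f(K,gK)$. The algebra $\HH_M$ is defined in the same way from $M/M_\OO$.

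\section{Interlude with extension classes}\label{secext}

In this section we show that elements of $\HH_G$ are the matrices of extension classes, and that \eqref{conv} is the matrix product.

For a locally profinite group $H$, let $\Ext^*_H$ denote Ext in the category of smooth representations of $H$ on $S$-modules. We write the Yoneda product as a composition $\xi\eta$, in which $\eta$ is applied first. Restriction and inflation are exact functors, so they act on Ext groups and respect products. Classes defined over different groups are composed after restriction to a common subgroup. If $C$ is profinite, then $\Ext^*_C(S,W)=H^*(C,W)$, and the product on $\Ext^*_C(S,S)$ is the cup product.

Let $H$ act on a set $X$ with open stabilizers, and let $S[X]$ be the permutation module. A point $x\in X$ gives two $H_x$-equivariant maps: the map $x:S\to S[X]$ sending $1$ to $x$, and the coordinate function $x^*:S[X]\to S$. We recall three facts from homological algebra.

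\begin{itemize}
\item \emph{Frobenius reciprocity.} If $L\subset H$ is compact and open, and $x_0\in H/L$ is the trivial coset, then $\xi\mapsto\xi x_0$ is an isomorphism
\begin{equation}\label{frob}
\Ext^i_H(S[H/L],W)\cong H^i(L,W).
\end{equation}
Indeed this holds for $i=0$, and restriction to an open subgroup preserves injective resolutions.

\item \emph{Shapiro's lemma} \cite[1.5.1, 1.6.4]{NSW}. If a profinite group $C$ acts on $X$ with open stabilizers, then $\eta\mapsto(y^*\eta)_y$ is an isomorphism
\begin{equation}\label{shapiro}
H^i(C,S[X])\cong\bigoplus_{y\in C\backslash X}H^i(C_y,S).
\end{equation}

\item \emph{The projection formula.} Let $D$ be open in a profinite group $C$. For representations $W,W'$ of $C$, a class in $\Ext^*_D(W,W')$ is represented by a $D$-equivariant chain map $\phi$ between their injective resolutions over $C$. Its corestriction is represented by $\sum_{c\in C/D}c\phi c^{-1}$; for $W=S$ this is the usual corestriction. Hence, if $\xi$ and $\eta$ are defined over $C$,
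\begin{equation}\label{proj}
\xi\,\cores^C_D(\phi)\,\eta=\cores^C_D(\xi\phi\eta).
\end{equation}
\end{itemize}

\begin{lem}\label{matrix}
Let a profinite group $C$ act on a set $X$ with open stabilizers. For $\eta\in\Ext^*_C(S,S[X])$ and $\xi\in\Ext^*_C(S[X],S)$ we have
\[ \xi\eta=\sum_{y\in C\backslash X}\cores^C_{C_y}\big(\xi y\cup y^*\eta\big), \]
and only finitely many terms are nonzero.
\end{lem}

\begin{proof}
The endomorphism $e_y=\cores^C_{C_y}(yy^*)=\sum_{z\in Cy}zz^*$ is the projection of $S[X]$ onto its summand $S[Cy]$. By \eqref{shapiro}, $\eta$ is the finite sum $\sum_{y\in C\backslash X}e_y\eta$. By \eqref{proj}, $\xi e_y\eta=\cores^C_{C_y}(\xi yy^*\eta)$.
\end{proof}

From now on $X=G/K$, with base point $x_0$.

\begin{prop}\label{dictionary}
For $\xi\in\Ext^*_G(S[X],S[X])$ put $f_\xi(x,y)=y^*\xi x\in H^*(G_{x,y},S)$. Then $\xi\mapsto f_\xi$ is an isomorphism of graded $S$-modules onto $\HH_G$. If $\xi$ and $\eta$ have degrees $i$ and $j$, then
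\[ f_{\xi\eta}=(-1)^{ij}f_\eta*f_\xi . \]
\end{prop}

\begin{proof}
Conjugation by $g\in G$ fixes $\xi$ and takes $x$ and $y^*$ to $gx$ and $(gy)^*$, so the family $f_\xi$ is equivariant. Evaluation at the pairs $(x_0,y)$ identifies $\HH^i_G$ with $\bigoplus_{y\in K\backslash X}H^i(K_y,S)$. In these terms $\xi\mapsto f_\xi$ is the composite of the isomorphisms \eqref{frob} and \eqref{shapiro}.

Lemma \ref{matrix}, applied to $C=G_{x,z}$ and the classes $\eta x$ and $z^*\xi$, gives
\[ f_{\xi\eta}(x,z)=\sum_{y\in G_{x,z}\backslash X}\cores^{G_{x,z}}_{G_{x,y,z}}\big(z^*\xi y\cup y^*\eta x\big). \]
Exchanging the two factors of the cup product introduces the sign $(-1)^{ij}$ and yields \eqref{conv}.
\end{proof}

The proposition applies equally to $\mathrm M$. The reversal of order and the sign are the same for both groups, so multiplicativity of a graded map $\HH_G\to\HH_M$ can be checked on extension classes.

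\section{Satake map via the Iwasawa projection}\label{secsatake}

Let $Y=M/M_\OO$, with base point $y_0$, and let $P$ act on $Y$ through its quotient $M$. The Iwasawa decomposition says that $X=P/P_\OO$. Hence the homomorphisms $P\to M$ and $M\to P$ induce maps
\[ \pi:X\to Y,\quad mvK\mapsto mM_\OO,\qquad\qquad \iota:Y\to X,\quad mM_\OO\mapsto mK . \]
The map $\pi$ is $P$-equivariant, $\iota$ is $M$-equivariant, and $\pi\iota=\id$. We extend both linearly to $S[X]$ and $S[Y]$.

\begin{defn}[Satake map]
For $\xi\in\Ext^i_G(S[X],S[X])$ we set
\[ \Sat^G_M(\xi)=\pi\,\xi\,\iota\ \in\ \Ext^i_M(S[Y],S[Y]). \]
Through proposition \ref{dictionary} we also regard $\Sat^G_M$ as a map $\HH_G\to\HH_M$.
\end{defn}

This map is linear and preserves degrees. It preserves the unit because $\pi\iota=\id$.

\begin{prop}\label{explicit}
Let $f\in\HH_G$, $y\in Y$ and $C=M_{y_0,y}$. Then
\[ \Sat^G_M(f)(y_0,y)=\sum_{x\in C\backslash\pi^{-1}(y)}\cores^C_{C_x}\res^{K_x}_{C_x}f(x_0,x). \]
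In particular, $\Sat^G_M$ is given by \eqref{classical} in degree $0$.
\end{prop}

\begin{proof}
If $f=f_\xi$, the left hand side is $(y^*\pi)(\xi x_0)$. Apply lemma \ref{matrix}, noting that $y^*\pi x$ is $1$ if $\pi(x)=y$ and $0$ otherwise.

In degree $0$ corestriction is multiplication by the index, so the formula reads $\sum_{x\in\pi^{-1}(y)}f(x_0,x)$. For $y=mM_\OO$, the map $v\mapsto mvK$ is a bijection from $V/V_\OO$ to $\pi^{-1}(y)$, and we obtain \eqref{classical}.
\end{proof}

This is the formula with which section 6 of \cite{Ron} ends.

\subsection{Transitivity}

\begin{prop}\label{trans}
If $\mathrm M_1\supset\mathrm M_2$ are standard Levi subgroups, then $\Sat^G_{M_2}=\Sat^{M_1}_{M_2}\circ\Sat^G_{M_1}$ in all degrees.
\end{prop}

\begin{proof}
Let $\pi_i,\iota_i$ be the maps attached to $\mathrm P_i=\mathrm M_i\ltimes\mathrm V_i\subset\mathrm G$. Let $\pi',\iota'$ be those attached to $\mathrm P_2\cap\mathrm M_1=\mathrm M_2\ltimes\mathrm V'\subset\mathrm M_1$. Clearly $\iota_1\iota'=\iota_2$. Since $V_2=V'V_1$, every point of $X$ has the form $mv'vK$ with $m\in M_2$, $v'\in V'$ and $v\in V_1$. Both $\pi'\pi_1$ and $\pi_2$ send this point to the coset of $m$. Therefore $\pi'(\pi_1\xi\iota_1)\iota'=\pi_2\xi\iota_2$.
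\end{proof}

\section{Multiplicativity of the Satake map}\label{secmult}

In this section we write $\Sat=\Sat^G_M$. We deduce multiplicativity from injectivity of the restriction map
\begin{equation}\label{restriction}
H^i(P_\OO,S[Y])\lra H^i(M_\OO,S[Y]).
\end{equation}

\begin{lem}\label{inj}
If $q\ge4$, the map \eqref{restriction} is injective for $i=0,1$.
\end{lem}

\begin{proof}
For $i=0$ it is an inclusion of invariants. For $i=1$, choose $s\in\OO^\times$ with $s^2-1\in\OO^\times$, which is possible since $q\ge4$. The identity
\[ \alpha^\vee(s)\,u_\alpha(b)\,\alpha^\vee(s)^{-1}\,u_\alpha(b)^{-1}=u_\alpha\big((s^2-1)b\big) \]
shows that $[T_\OO,V_\OO]=V_\OO$. As $M_\OO$ normalizes $V_\OO$, we also have $[mT_\OO m^{-1},V_\OO]=V_\OO$ for all $m\in M_\OO$.

Let $c:P_\OO\to S[Y]$ be a continuous cocycle and let $y\in Y$. On the stabilizer of $y$ in $P_\OO$, the function $y^*\circ c$ is a homomorphism to the abelian group $S$. By the Cartan decomposition, $y=mty_0$ with $m\in M_\OO$ and $t\in T$. So this stabilizer contains both $mT_\OO m^{-1}$ and $V_\OO$, and $y^*\circ c$ vanishes on their commutator group $V_\OO$.

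Since $y$ is arbitrary, $c$ vanishes on $V_\OO$. Thus $c(mv)=c(m)$ for $m\in M_\OO$ and $v\in V_\OO$. If there is $w\in S[Y]$ with $c(m)=mw-w$ for all $m\in M_\OO$, then $c(mv)=mvw-w$, because $V_\OO$ acts trivially on $S[Y]$. So $c$ is a coboundary.
\end{proof}

\begin{prop}\label{mult}
Suppose that \eqref{restriction} is injective in degree $i$. Let $\xi,\eta\in\Ext^*_G(S[X],S[X])$, with $\xi$ of degree $i$. Then $\Sat(\xi\eta)=\Sat(\xi)\Sat(\eta)$.
\end{prop}

\begin{proof}
Inflate $\Sat(\xi)$ from $M$ to $P$, and consider
\[ \theta=\pi\xi-\Sat(\xi)\pi\ \in\ \Ext^i_P(S[X],S[Y]). \]
Over $M$ we have $\theta\iota=\Sat(\xi)-\Sat(\xi)=0$. Since $x_0=\iota y_0$, the class $\theta x_0\in H^i(P_\OO,S[Y])$ restricts to zero on $M_\OO$. It is therefore zero. Frobenius reciprocity \eqref{frob} for $X=P/P_\OO$ now gives $\theta=0$, that is,
\begin{equation}\label{intertwine}
\pi\xi=\Sat(\xi)\pi .
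\end{equation}
Restricting to $M$, we conclude that $\Sat(\xi\eta)=\pi\xi\eta\iota=\Sat(\xi)\,\pi\eta\iota=\Sat(\xi)\Sat(\eta)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The map $\Sat$ is linear, graded and unital. It agrees with \eqref{classical} in degree $0$ by proposition \ref{explicit}, and it is transitive by proposition \ref{trans}. By lemma \ref{inj} and proposition \ref{mult}, $\Sat(\xi\eta)=\Sat(\xi)\Sat(\eta)$ whenever $\xi$ has degree at most $1$. By proposition \ref{dictionary}, with $f=f_\eta$ and $f'=f_\xi$, this says that $\Sat(f*f')=\Sat(f)*\Sat(f')$ whenever $f'$ has degree at most $1$.
\end{proof}

\section{The Satake homomorphism in higher degrees}\label{sechigher}

We turn to theorem \ref{higher}. Let $\rho$ be the half-sum of the positive roots, so that $h-1$ is the largest value of $\langle\rho,\gamma^\vee\rangle$ on a coroot $\gamma^\vee$.

\begin{proof}[Proof of theorem \ref{higher}]
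By proposition \ref{mult} we need \eqref{restriction} to be injective for all $i$. It is a left inverse of inflation, so it suffices to show that inflation is bijective. By the Hochschild--Serre spectral sequence this holds if
\begin{equation}\label{vanish}
H^i\big(M_\OO,H^j(V_\OO,S[Y])\big)=0\qquad\text{for all } i\ge0,\ j\ge1 .
\end{equation}
In case (a) this is clear, because $V_\OO$ is a pro-$p$ group.

In case (b) the group $B_\OO$ acts trivially on $Y$, so we may replace $S[Y]$ by $S$. Let $\Gamma\subset T_\OO$ be the Teichm\"uller lift of $\mathrm T(k)$. Its order is prime to $p$, so \eqref{vanish} follows if $H^j(U_\OO,S)^\Gamma=0$ for $j\ge1$. By induction on $a$ and extension of scalars, it is enough to prove that $H^j(U_\OO,k)^\Gamma=0$ for $j\ge1$.

Ordering the positive roots by height gives a $\Gamma$-stable central series of $U_\OO$ with quotients $\mathrm U_\alpha(\OO)\cong\OO$. By Hochschild--Serre again, the graded $\Gamma$-module $H^*(U_\OO,k)$ is a subquotient of
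\[ \bigotimes_{\alpha>0}\textstyle\bigwedge^*\Hom(\mathrm U_\alpha(\OO),k). \]
In additive notation, the characters of $\Gamma$ on $\Hom(\mathrm U_\alpha(\OO),k)$ are $-\alpha,-p\alpha,\dots,-(q/p)\alpha$, each taken $e$ times. So every character which occurs in positive degree comes from a weight $-\lambda$ with
\[ \lambda=\sum_{\alpha>0}n_\alpha\alpha\neq0,\qquad 0\le n_\alpha\le N:=e\,\frac{q-1}{p-1}. \]

Since $(\lambda,\lambda)>0$ for a Weyl-invariant inner product, there is a simple root $\beta$ with $\langle\lambda,\beta^\vee\rangle>0$. Let $\gamma^\vee$ be the dominant Weyl conjugate of $\beta^\vee$. Then $\sum_{\alpha>0}|\langle\alpha,\beta^\vee\rangle|=2\langle\rho,\gamma^\vee\rangle$, and so
\[ 0<\langle\lambda,\beta^\vee\rangle\le\frac N2\sum_{\alpha>0}\big(\langle\alpha,\beta^\vee\rangle+|\langle\alpha,\beta^\vee\rangle|\big)=N\big(1+\langle\rho,\gamma^\vee\rangle\big)\le Nh<q-1 . \]
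The last inequality is the hypothesis $p>eh+1$. Hence $\lambda$ is nontrivial on $\beta^\vee(k^\times)\subset\Gamma$, as required.
\end{proof}

\begin{rem}
Theorem 2 of \cite{Ron} is stated in a range which includes some cases with $p\le eh+1$, and we make no claim about those. Its proof asserts that $H^*(B_\OO,S)\to H^*(T_\OO,S)$ is bijective, which is not true throughout that range.

For instance, the range includes $\mathrm G=\mathrm{SL}_2$, $S=\Z/2$ and $F/\Q_2$ unramified of degree $3$. Here $\Gamma$ is cyclic of order $7$ and acts on $H^1(U_\OO,k)$ with exponents $-1,-2,-4$. So the rows $j=1,2$ of the spectral sequence vanish, whereas $E_2^{0,3}=\Z/2$. This term survives, since inflation is injective, and so restriction has a nonzero kernel in degree $3$. This does not affect theorem \ref{main}.
\end{rem}

\end{document}
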